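# A short proof of the high-field limit for translationally invariant magnetic Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenciu, Richman and Sparber derived the effective dynamics of a particle in a strong, translationally invariant magnetic field. Using almost invariant subspaces, they proved that it is stable under perturbations vanishing near the axis. We prove their stability theorem from one weighted energy inequality and one application of Duhamel's formula, with no perturbation theory. The proof needs no growth condition on the perturbation and gives stability for exponentially long times. We also prove the effective dynamics directly, without analytic perturbation theory.

## 1. Introduction

### 1.1 Setting

Fix $\alpha,c_1,x_0>0$ and real functions $v,a\in L^\infty_{\rm loc}(\mathbb R^2)$ such that
$$
v(x)\ge c_1|x|^\alpha,\qquad a(x)=0\ \text{ for }|x|<x_0. \tag{1}
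$$
On $L^2(\mathbb R^2)$ define
$$
H_s=-\Delta+(v+s)^2,\qquad \mathcal H^\varepsilon(p)=H_{\varepsilon p},\qquad
\mathcal H_a^\varepsilon(p)=-\Delta+\big(v(x)+\varepsilon p+\varepsilon^{-\alpha}a(\varepsilon x)\big)^2 .
$$
Let $\mathcal H^\varepsilon$ and $\mathcal H^\varepsilon_a$ be the operators on $L^2(\mathbb R^2_x\times\mathbb R_z)$ with these fibers, where $p$ is the Fourier variable dual to $z$. If $v$ is homogeneous of degree $\alpha$, then $i\varepsilon^2\partial_t\psi=\mathcal H_a^\varepsilon\psi$ is the Schrödinger equation with vector potential $\varepsilon^{-\alpha-1}(0,0,v+a)$, after rescaling $x$ by $\varepsilon$.

Fix an eigenvalue $\lambda$ of $H_0$, of any multiplicity, with spectral projection $P$. Put
$$
\mathcal E^\varepsilon(t,p)=\Big\|\Big(e^{-it\mathcal H_a^\varepsilon(p)/\varepsilon^2}-e^{-it\mathcal H^\varepsilon(p)/\varepsilon^2}\Big)P\Big\| .
$$

### 1.2 Previous results

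Yafaev [Y] studied the spectrum and long-time dynamics for radial vector potentials. The high-field limit is due to Nenciu, Richman and Sparber [NRS]. They assume that $v=|x|^\alpha\Theta(\vartheta)$, with $\Theta$ a positive continuous function of the angle, and that $a$ is polynomially bounded. For a fixed cutoff $p_0$, small $\varepsilon$ and all $t\in\mathbb R$, they prove two results.

**(A) Stability** [NRS, Theorem 3.3]. For $|p|\le p_0$,
$$\mathcal E^\varepsilon(t,p)\le C\varepsilon(1+|t|).$$

**(B) Effective dynamics** [NRS, Theorem 2.5]. Let $\chi(s)$ be an analytic branch of normalized eigenfunctions of $H_s$, with eigenvalue $\lambda+\lambda_1s+\lambda_2s^2+\cdots$, and let $\chi=\chi(0)$. For $g\in L^2(\mathbb R)$ with $\operatorname{supp}\hat g\subset[-p_0,p_0]$, put
$$
\phi^\varepsilon(t,x,z)=e^{-it\lambda/\varepsilon^2}\chi(x)\,\big(e^{it\lambda_2\partial_z^2}g\big)(z-t\lambda_1/\varepsilon). \tag{2}
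$$
Then $\|e^{-it\mathcal H^\varepsilon/\varepsilon^2}(\chi\otimes g)-\phi^\varepsilon(t)\|\le C\varepsilon(1+|t|)$. By (A), the same holds for $\mathcal H_a^\varepsilon$.

The cutoff is not repeated in the statement of [NRS, Theorem 3.3], but it is fixed at the start of the proof (§3.1 there) and enters the constants. Section 4.2 below shows that (A) is false uniformly in $p\in\mathbb R$.

The difficult result is (A), and the only earlier proof I know is that of [NRS]. Following Nenciu [N], it uses Combes–Thomas estimates to define the terms of a formal perturbation series for the spectral projection. It truncates this series, corrects it to a true projection by a Riesz integral, proves almost invariance, and compares two compressed Hamiltonians.

### 1.3 What is new

The main contribution is the short proof in Section 2, which uses none of these constructions. It also gives a stronger statement.

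**Theorem 1.** *Assume (1). There are $C,c,\varepsilon_0>0$, depending only on $\alpha,c_1,x_0,\lambda$, such that for $0<\varepsilon<\varepsilon_0$, $|p|\le c\,\varepsilon^{-1-\alpha}$ and $t\in\mathbb R$,*
$$
\mathcal E^\varepsilon(t,p)\le C|p|\,\varepsilon^{1+2\alpha}+C(1+|t|)\exp\big(-c\,\varepsilon^{-1-\alpha}\big).
$$
*In particular, (A) holds for every $p_0$.*

Section 3 proves (B), for both the perturbed and the unperturbed field, and for every amplitude $g$ in the Sobolev space $H^3(\mathbb R)$.

The idea is to work with the whole low-energy subspace of $H_{\varepsilon p}$, which is exactly invariant under the unperturbed evolution. Its elements are exponentially small where the two Hamiltonians differ. After a spatial cutoff, an unperturbed solution therefore almost solves the perturbed equation.

The ingredients are classical. Weighted energy estimates are due to Agmon [A], and comparison of operators by spatial cutoffs is standard in tunnelling theory [HS]. Exponential decay of entire spectral subspaces appears in Bach–Fröhlich–Sigal [BFS] and Griesemer [G]. The proof in [G] uses conjugated resolvents and almost analytic functional calculus. Here it suffices to take a supremum in Agmon's inequality. Section 3 uses the usual Rayleigh–Schrödinger ansatz.

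### 1.4 Standard facts

Besides the spectral theorem, Theorem 1 uses only the following two facts.

**Domains.** If $0\le U\in L^\infty_{\rm loc}$, then $H=-\Delta+U$ is essentially self-adjoint on $C_c^\infty$ [RS, Theorem X.28]. Hence
$$D(H)=\{u\in L^2:-\Delta u+Uu\in L^2\},$$
and $H$ is the operator of the closed form $\int(|\nabla u|^2+U|u|^2)$ on $\{u:\ u,\nabla u,\sqrt U u\in L^2\}$. Multiplication by a bounded Lipschitz function preserves this form domain.

**Duhamel's inequality.** Let $K$ be self-adjoint, and let $w(\tau)\in D(K)$ be a $C^1$ curve in $L^2$ with $\|i\dot w-Kw\|\le\delta$ between times $0$ and $\tau$. Differentiating $e^{i\tau K}w(\tau)$ gives
$$
\|e^{-i\tau K}w(0)-w(\tau)\|\le\delta|\tau|. \tag{3}
$$

## 2. Proof of stability

**Lemma.** *Let $R,\kappa\ge1$. Let $H=-\Delta+U$ and $K=-\Delta+\widetilde U$ on $\mathbb R^2$ have nonnegative, locally bounded potentials with*
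$$
U\ge4\kappa^2\ \text{ on }\{|x|\ge R\},\qquad \widetilde U=U\ \text{ on }\{|x|<3R\}.
$$
*Let $\Pi=\mathbf 1_{[0,\kappa^2]}(H)$. Then, with an absolute constant $C$,*
$$
\|(e^{-i\tau K}-e^{-i\tau H})\Pi\|\le C(1+\kappa|\tau|)\,e^{-\kappa R}\qquad(\tau\in\mathbb R).
$$

*Proof.* Let $\mathcal B$ be the closed unit ball of $\operatorname{ran}\Pi$. Both $\kappa^{-2}H$ and $e^{-i\tau H}$ map $\mathcal B$ into itself.

*Step 1: decay.* Put
$$
f(x)=\exp\big(\kappa\min\{(|x|-R)_+,\,R\}\big),\qquad M=\sup_{u\in\mathcal B}\|fu\| .
$$
The weight $f$ is bounded, so $M<\infty$. We have $|\nabla f|\le\kappa f$. Since $f=1$ on $\{|x|\le R\}$, we also have $Uf^2\ge4\kappa^2(f^2-1)$ on all of $\mathbb R^2$. For $u\in\mathcal B$,
$$
\begin{aligned}
\kappa^2M^2\ \ge\ \operatorname{Re}\langle fu,fHu\rangle
&=\|f\nabla u\|^2+2\operatorname{Re}\langle u\nabla f,f\nabla u\rangle+\int Uf^2|u|^2\\
&\ge\tfrac12\|f\nabla u\|^2+2\kappa^2\|fu\|^2-4\kappa^2 .
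\end{aligned}
$$
The first inequality holds because $\kappa^{-2}Hu\in\mathcal B$. In the last one we bounded the cross term in absolute value by $\frac12\|f\nabla u\|^2+2\kappa^2\|fu\|^2$.

Taking the supremum over $u$ gives $M^2\ge2M^2-4$, so $M\le2$. The same inequality then gives $\|f\nabla u\|\le4\kappa$. As $f=e^{\kappa R}$ on $\{|x|\ge2R\}$,
$$
\|u\|_{L^2(|x|\ge2R)}\le2e^{-\kappa R},\qquad
\|\nabla u\|_{L^2(|x|\ge2R)}\le4\kappa e^{-\kappa R}\qquad(u\in\mathcal B). \tag{4}
$$

*Step 2: cutoff.* Fix $\theta_0\in C_c^\infty(\{|x|<3\};[0,1])$ equal to $1$ on $\{|x|\le2\}$, and put $\theta(x)=\theta_0(x/R)$. For $u\in\mathcal B$ let $u_\tau=e^{-i\tau H}u\in\mathcal B$ and $w(\tau)=\theta u_\tau$. The two potentials agree on $\operatorname{supp}\theta$. Hence $w(\tau)\in D(K)$ and
$$
i\dot w-Kw=2\nabla\theta\cdot\nabla u_\tau+(\Delta\theta)u_\tau . \tag{5}
$$
By (4), the right side has norm at most $C\kappa e^{-\kappa R}$. Also by (4), $\|w(\tau)-u_\tau\|\le2e^{-\kappa R}$ for every $\tau$, including $\tau=0$. So (3) gives
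$$
\|e^{-i\tau K}u-u_\tau\|\le(4+C\kappa|\tau|)\,e^{-\kappa R}.\qquad\blacksquare
$$

**Proof of Theorem 1.** Put
$$
s=\varepsilon p,\qquad\tau=t/\varepsilon^2,\qquad R=\frac{x_0}{3\varepsilon},\qquad\kappa=\frac{c_1R^\alpha}{3}.
$$
If $\varepsilon_0$ and $c$ are small, then $R,\kappa\ge1$, $\lambda\le\kappa^2/4$ and $|s|\le\kappa/2$. By (1), $v+s\ge2\kappa$ for $|x|\ge R$, and $a(\varepsilon x)=0$ for $|x|<3R$. Thus the Lemma applies to $H=H_s$ and $K=\mathcal H_a^\varepsilon(p)$.

Let $\chi\in\operatorname{ran}P$ be a unit vector. Then $\|v\chi\|^2\le\langle\chi,H_0\chi\rangle=\lambda$, so $\chi\in D(H_s)$ and
$$
(H_s-\lambda-s^2)\chi=2sv\chi .
$$
On $\operatorname{ran}(1-\Pi)$ we have $H_s-\lambda-s^2\ge\kappa^2/2$. Therefore $\|(1-\Pi)\chi\|\le4\sqrt\lambda\,|s|/\kappa^2$. Applying unitarity to $(1-\Pi)\chi$ and the Lemma to $\Pi\chi$, we get
$$
\mathcal E^\varepsilon(t,p)\le\frac{8\sqrt\lambda\,|s|}{\kappa^2}+C(1+\kappa|\tau|)\,e^{-\kappa R}. \tag{6}
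$$
Here $\kappa$ and $\kappa R$ are constant multiples of $\varepsilon^{-\alpha}$ and $\varepsilon^{-1-\alpha}$, and $\kappa\varepsilon^{-2}e^{-\kappa R/2}$ is bounded. Decreasing $c$ if necessary, we obtain the theorem. $\blacksquare$

## 3. The effective dynamics

Put $L=H_0-\lambda$ and $V=2v$. Since $\|vu\|^2\le\langle u,H_0u\rangle$, we have $D(H_0)\subset D(V)\cap D(H_s)$, and $H_s=H_0+sV+s^2$ on $D(H_0)$.

Call a unit vector $\chi\in\operatorname{ran}P$ *adapted, with coefficients $\lambda_1,\lambda_2\in\mathbb R$*, if there are $u_1,u_2\in D(H_0)$ solving the first two Rayleigh–Schrödinger equations:
$$
Lu_1=(\lambda_1-V)\chi,\qquad Lu_2=(\lambda_1-V)u_1+(\lambda_2-1)\chi. \tag{7}
$$

**Theorem 2.** *Assume (1).*

1. *Let $\chi$ be adapted, let $g\in H^3(\mathbb R)$, and define $\phi^\varepsilon$ by (2). For small $\varepsilon$ and all $t$,*
$$
\|e^{-it\mathcal H_a^\varepsilon/\varepsilon^2}(\chi\otimes g)-\phi^\varepsilon(t)\|_{L^2(\mathbb R^3)}\le C\varepsilon(1+|t|)\,\|g\|_{H^3}.
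$$
*The constant $C$ and the threshold for $\varepsilon$ do not depend on $a$ or $g$.*
2. *Every $\chi$ occurring in (B) is adapted, with the same $\lambda_1,\lambda_2$.*
3. *The space $\operatorname{ran}P$ has an orthonormal basis of adapted vectors.*

Parts 1 and 2, with $a=0$, give (B). Part 3 makes the result independent of the existence of analytic eigenvalue branches.

*Proof of 1.* Put $\mu(s)=\lambda+\lambda_1s+\lambda_2s^2$ and $y_s=\chi+su_1+s^2u_2$. In
$$
(H_s-\mu(s))y_s=\big(L+s(V-\lambda_1)+s^2(1-\lambda_2)\big)y_s,
$$
the coefficients of $1$, $s$ and $s^2$ vanish, by $L\chi=0$ and (7). This vector therefore has norm at most $C|s|^3$ for $|s|\le1$. Apply (3) to $w(\tau)=e^{-i\tau\mu(s)}y_s$ and use $\|y_s-\chi\|\le C|s|$:
$$
\|e^{-i\tau H_s}\chi-e^{-i\tau\mu(s)}\chi\|\le C(|s|+|\tau||s|^3)\qquad(|s|\le1).
$$
Set $s=\varepsilon p$ and $\tau=t/\varepsilon^2$. For small $\varepsilon$, Theorem 1 covers all $|p|\le1/\varepsilon$. For those $p$ we obtain
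$$
\big\|e^{-it\mathcal H_a^\varepsilon(p)/\varepsilon^2}\chi-e^{-it\mu(\varepsilon p)/\varepsilon^2}\chi\big\|\le C\varepsilon(1+|t|)(1+|p|)^3 .
$$
This also holds for $|p|>1/\varepsilon$, since the left side is at most $2\le2\varepsilon|p|$. The Fourier transform of (2) in $z$ is $e^{-it\mu(\varepsilon p)/\varepsilon^2}\hat g(p)\chi$, so Plancherel's theorem gives the claim.

*Proof of 2.* Write $\chi(s)=\chi+su_1+s^2u_2+O(s^3)$ in $L^2$. For $\varphi\in D(H_0)$, the eigenvalue equation gives
$$
\big\langle\big(L+s(V-\lambda_1)+s^2(1-\lambda_2)\big)\varphi,\ \chi(s)\big\rangle=O(s^3).
$$
Since $L$ is self-adjoint, the vanishing of the coefficient of $s$ gives $u_1\in D(H_0)$ and the first equation in (7). The coefficient of $s^2$ then gives $u_2\in D(H_0)$ and the second.

*Proof of 3.* Since $v^2\to\infty$ at infinity, $H_0$ has compact resolvent [RS, Theorem XIII.67]. Thus $\operatorname{ran}P$ is finite-dimensional, and $L$ has a bounded inverse $S$ on its orthogonal complement. Extend $S$ by zero on $\operatorname{ran}P$. Consider the Hermitian operators
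$$
T_1=PVP,\qquad T_2=P(1-VSV)P\qquad\text{on }\operatorname{ran}P .
$$
In each eigenspace $F=\ker(T_1-\lambda_1)$, choose an orthonormal eigenbasis for the compression of $T_2$ to $F$. Let $\chi$ be one of these vectors, with eigenvalue $\lambda_2$.

Then $(\lambda_2-T_2)\chi$ is orthogonal to $F$, so it equals $(T_1-\lambda_1)\xi$ for some $\xi\in\operatorname{ran}P$. The vector $u_1=\xi-SV\chi$ solves the first equation in (7). The right side $r$ of the second equation satisfies
$$
Pr=(\lambda_1-T_1)\xi+(\lambda_2-T_2)\chi=0,
$$
so $u_2=Sr$ solves it. $\blacksquare$

This construction gives $\lambda_1=2\langle\chi,v\chi\rangle$ and $\lambda_2=1-4\langle v\chi,Sv\chi\rangle$, as in [NRS, §2.2].

## 4. Two complements

Neither complement is used in the proofs above. In both, $v=|x|^\alpha\Theta(\vartheta)$ as in [NRS].

### 4.1 Perturbations vanishing only to finite order

The final remark of [NRS, §3] states, leaving the details to the reader, that (A) persists if one assumes only $|a(x)|\le C|x|^{\alpha+3}$ on $\{|x|<x_0\}$. Our proof covers this case too, again with no condition at infinity.

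Keep $R=x_0/(3\varepsilon)$, but fix $\kappa=2+2\sqrt\lambda$ and let $|s|\le1$. There is a fixed $r_0\ge1$ such that $(v+s)^2\ge4\kappa^2$ for $|x|\ge r_0$. Step 1 of the Lemma does not involve $\widetilde U$, so (4) holds with any $r\ge r_0$ in place of $R$. Consequently $\|(1+|x|)^{2\alpha+6}u\|\le C$, uniformly in $u\in\mathcal B$ and $|s|\le1$.

Equation (5) acquires the extra term $\theta(U-\widetilde U)u_\tau$. On $\operatorname{supp}\theta$,
$$
|U-\widetilde U|\le C\varepsilon^3(1+|x|)^{2\alpha+6}.
$$
So for small $\varepsilon$, (6) holds with the additional term $C\varepsilon^3|\tau|=C\varepsilon|t|$. This gives (A).

### 4.2 Some restriction on the momentum is necessary

**Proposition.** *Let $\alpha=2$, $v=|x|^2$ and $a=-(|x|^2+3)\mathbf 1_{\{|x|\ge1\}}$. For every small $\varepsilon$ there are $t\in(0,1]$ and an interval of momenta $p$ on which $\mathcal E^\varepsilon(t,p)\ge\frac12$.*

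These $v$ and $a$ satisfy the hypotheses of [NRS]. Hence (A) cannot hold as an operator-norm estimate on all of $L^2(\mathbb R^3)$.

*Proof.* Fix a unit vector $\chi\in\operatorname{ran}P$. Write $\Omega=\{|x|<1/\varepsilon\}$ and $s=\varepsilon p=-\sigma^2/2$ with $\sigma>0$.

*The perturbed solution stays mostly in $\Omega$.* We have
$$\mathcal H_a^\varepsilon(p)-s^2=-\Delta+h^2-\sigma^2h,$$
where $h=|x|^2$ on $\Omega$ and $h=-3\varepsilon^{-2}$ outside. Since $|h|\le3|x|^2$, dominated convergence gives $\langle\chi,h\chi\rangle>0$ for small $\varepsilon$. Fix such an $\varepsilon\le1$.

For $u=e^{-i\tau\mathcal H_a^\varepsilon(p)}\chi$, conservation of energy gives
$$
-\sigma^2\langle u,hu\rangle\le\|\nabla\chi\|^2+\|h\chi\|^2-\sigma^2\langle\chi,h\chi\rangle\le0
$$
for all $\tau$, once $\sigma\ge\sigma_0(\varepsilon)$. With $m=\|\mathbf 1_\Omega u\|^2$, it follows that $m-3(1-m)\ge0$. Thus $\|\mathbf 1_\Omega u\|\ge\sqrt3/2$.

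*The unperturbed solution leaves $\Omega$.* Here $H_s-s^2=-\Delta-\sigma^2|x|^2+|x|^4$. Choose $\eta\in C_c^\infty$ with $\|\eta-\chi\|\le1/10$, and put
$$
\ell=\cosh(2\sigma\tau),\qquad A=\ell^{-1}\eta(x/\ell),\qquad
\Phi=\tfrac\sigma2\tanh(2\sigma\tau)|x|^2,\qquad w=e^{i\Phi}A .
$$
Direct differentiation gives
$$\partial_\tau\Phi+|\nabla\Phi|^2=\sigma^2|x|^2,\qquad \partial_\tau A+2\nabla\Phi\cdot\nabla A+(\Delta\Phi)A=0.$$
Therefore $w(0)=\eta$ and
$$
i\dot w-(H_s-s^2)w=e^{i\Phi}(\Delta A-|x|^4A). \tag{8}
$$
Choose $T>0$ so large that $\|\mathbf 1_\Omega w\|=\|\eta\|_{L^2(|x|<1/(\varepsilon\ell))}\le1/10$ whenever $\sigma\tau\ge T$. For $0\le\sigma\tau\le2T$, the norm of (8) is at most a constant $C_1$ independent of $\sigma$.

Fix $\tau_0\in(0,1]$ with $C_1\tau_0\le1/10$ and $T/\tau_0\ge\sigma_0$. By (3),
$$
\|\mathbf 1_\Omega e^{-i\tau_0H_s}\chi\|\le3/10\qquad\text{for all }\sigma\in[T/\tau_0,\,2T/\tau_0].
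$$
For these $\sigma$ and $t=\varepsilon^2\tau_0$, we conclude that $\mathcal E^\varepsilon(t,p)\ge\sqrt3/2-3/10>1/2$. $\blacksquare$
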